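\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\newcommand{\go}{G^{(0)}}
\newcommand{\ho}{H^{(0)}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\set}[1]{\{\,#1\,\}}

\begin{document}

\title[Amenability of Groupoids and Cocycles]{Amenability of Groupoids
and the Kernels and Ranges of Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give necessary and sufficient conditions for the amenability of the
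skew product of a groupoid $G$ by a Borel homomorphism $c$ into a
locally compact group or groupoid $H$, and hence for the amenability of
$G$ when $H$ is amenable. One of them is a zero-two law for the
preimages of neighborhoods of the units. The kernel alone decides the
question as soon as each set $c(G^{u})$ is locally compact at some point
or has positive Haar measure. This extends the cocycle theorem of
Renault and Williams.

We also show that these results are sharp. An amenable kernel suffices
for all $c$ exactly when $H$ has countable fibres. For \'etale $G$, our
hypothesis is the weakest one that depends only on the topology of the
sets $c(G^{u})$. No condition on the kernel and on these sets can
characterize amenability. We include an application to semigroup actions
and higher rank graphs.
\end{abstract}

\maketitle

\section{Introduction}

The $C^{*}$-algebra of an amenable locally compact Hausdorff groupoid is
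nuclear and satisfies the UCT \cite{ADR,Tu}. In practice, amenability is
seldom checked from the definition. One finds a homomorphism $c$ from
the groupoid $G$ to an amenable group or groupoid $H$, verifies that the
kernel is amenable, and appeals to a permanence theorem. In this paper
we determine when that procedure is valid.

It is not always valid. A nonabelian free subgroup of $SO(3)$, taken
with the discrete topology, is not amenable although it maps injectively
into a compact group (compare \cite[Remark~5.3.15]{ADR}). The known
theorems exclude such examples in various ways. Anantharaman-Delaroche
and Renault assume that $c$ is strongly surjective
\cite[Theorem~5.3.14]{ADR}. Their result concerns measured groupoids,
but Kranz has recently proved that measurewise and topological
amenability coincide \cite{Kra}, which makes it available in the
topological setting. Spielberg assumes that $G$ is \'etale and that $H$
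is a discrete group \cite[Proposition~9.3]{Spi}. The result closest to
ours is that of Renault and Williams \cite[Theorem~4.2]{RW}. There $c$
is a continuous cocycle into a locally compact group $Q$, and the
hypothesis is that a fixed countable family of translates of $c(G^{u})$
covers $Q$ for every unit $u$. Other versions treat countable discrete
groupoids $H$ \cite[\S2]{MS}, fibrewise bijective Borel homomorphisms of
\'etale groupoids \cite[Proposition~2.4]{ES}, and locally proper
homomorphisms \cite[\S4]{AD}. All of these are sufficient conditions.
Note that the covering hypothesis never holds when $G$ is \'etale and
$Q$ is not discrete.

Our main result, Theorem~\ref{thm-main}, makes no assumption on $c$
beyond being Borel. To each Borel set $S\subset G$ we attach a number
$\Delta_{G}(S)\in[0,2]$ which measures the failure of Reiter's condition
on $S$. We prove that the skew product $G(c)$ is amenable if and only if
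$\Delta_{G}(c^{-1}(U))<2$ for some open neighborhood $U$ of $\ho$. In
that case these numbers tend to zero as $U$ shrinks. When $H$ is
amenable, the same condition characterizes the amenability of $G$. Thus
the permanence theorem becomes true in general, together with its
converse, once the kernel is replaced by the preimage of a small
neighborhood of the units.

The theorem also identifies what must be added to the amenability of the
kernel itself, namely an approximately invariant way of choosing random
points in the translates of the sets $c(G^{u})$. We show in
Theorem~\ref{thm-range} that this is automatic if each $c(G^{u})$ is
locally compact at one of its points or has positive Haar measure. For a
continuous cocycle, the hypothesis of Renault and Williams makes
$c(G^{u})$ nonmeagre in $Q$, whereas we only need it to be nonmeagre
\emph{in itself}. For instance, it may be closed, or it may have an
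isolated point.

These results are sharp in three respects. Given any $H$ with an
uncountable fibre, we construct two principal \'etale groupoids over the
Cantor set with continuous homomorphisms into $H$. Both kernels are
trivial, and the sets $c(G^{u})$ are the same for the two groupoids and
homeomorphic to the rationals. Only one of the groupoids is amenable
(Theorem~\ref{thm-twins}). It follows that an amenable kernel is
sufficient for every $c$ exactly when $H$ has countable fibres. It also
follows that, for \'etale $G$, our topological hypothesis cannot be
weakened. Finally, no condition on the kernel and the sets $c(G^{u})$
can be both necessary and sufficient.

Several ideas are borrowed. Passing through the skew product and cutting
its unit space into countably many pieces is the strategy of \cite{RW}.
Our two averaging arguments are modelled on
\cite[Proposition~II.3.8]{Ren80} and on the treatment of extensions in
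\cite{ADR}. The zero-two law adapts the random walk arguments of Kesten
and Day \cite{Kes,Day}. For a countable subgroup of a locally compact
group, it is known from the work of Carri\`ere and Ghys, Zimmer, and
Breuillard and Gelander \cite{CG,Zim,BG} that the amenability of the
translation action is governed by the elements near the identity.

In Section~\ref{sec-measure} we introduce $\Delta_{G}$ and a notion of
amenability for Borel groupoids which agrees with topological
amenability in the locally compact case. In Section~\ref{sec-law} we
prove the zero-two law for subgroupoids. Section~\ref{sec-cocycles}
contains the main theorems and Section~\ref{sec-sharp} the examples. In
Section~\ref{sec-semigroups} we apply our results to the semigroup
actions and $P$-graphs of \cite{RW}. There the amenability of the
ambient group is replaced by a weaker condition, which is also necessary
for quasi-lattice ordered semigroups.

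\section{Amenability in Measure}
\label{sec-measure}

All Borel spaces and Borel groupoids are standard. By a \emph{locally
compact groupoid} we mean a second countable, locally Hausdorff, locally
compact groupoid with Hausdorff unit space, equipped with a continuous
Haar system of full support. Its Borel structure is standard, and its
fibres $G^{u}=r^{-1}(u)$ are closed and Hausdorff. Locally compact
groups are also assumed to be second countable. We write $\Prob(X)$ for
the Borel space of probability measures on $X$, and $\|\cdot\|_{1}$ for
the total variation norm.

The word \emph{measurable} always means universally measurable. We use
the following facts freely; see \cite{Kec} and \cite[Chapter~7]{BS}.
Analytic sets are measurable, composites of measurable maps are
measurable, and a measurable map agrees with a Borel map almost
everywhere for any given probability measure. If
$F:X\times X'\to[0,\infty]$ and $p:X\to\Prob(X')$ are measurable, then
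so is $x\mapsto\int F(x,x')\,dp^{x}(x')$. By the Jankov--von Neumann
theorem, a Borel map has a measurable section defined on its image.

A \emph{system} on a Borel groupoid $G$ is a measurable map
$m:\go\to\Prob(G)$ such that $m^{u}(G^{u})=1$ for all $u$. We put
\[
D_{m}(\gamma)=\|\gamma m^{s(\gamma)}-m^{r(\gamma)}\|_{1}.
\]
This is a convex function of $m$, and
\begin{equation}\label{eq-D}
\|\gamma m^{s(\gamma)}-\eta m^{s(\eta)}\|_{1}=D_{m}(\gamma^{-1}\eta)
\quad\text{whenever $r(\gamma)=r(\eta)$.}
\end{equation}

\begin{definition}
The \emph{defect} of a nonempty Borel set $S\subset G$ is
\[
\Delta_{G}(S)=\sup_{\rho\in\Prob(S)}\ \inf_{m}\int D_{m}\,d\rho,
\]
where $m$ runs over the systems on $G$. We set
$\Delta_{G}(\emptyset)=0$. We call $G$ \emph{amenable in measure}, or
simply \emph{amenable}, if $\Delta_{G}(G)=0$.
\end{definition}

The infimum is unchanged if we only use Borel systems. Indeed, we may
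replace $m^{u}$ by $\delta_{u}$ on a Borel set which is null for
$r_{*}\rho+s_{*}\rho$. By Fatou's lemma, $\Delta_{G}(S)\le t$ whenever
there are systems $m_{n}$ with $\limsup_{n}D_{m_{n}}(\gamma)\le t$ for
all $\gamma\in S$. In particular, a groupoid which is Borel amenable in
the sense of \cite{Ren15,RW} is amenable, and so is a topologically
amenable one.

The next proposition justifies our terminology. It follows from Kranz's
theorem \cite[Theorem~A]{Kra}, but it can also be obtained from
Renault's argument in \cite{Ren15}, as we now explain.

\begin{prop}\label{prop-top}
A locally compact groupoid is amenable in measure if and only if it is
topologically amenable.
\end{prop}

\begin{proof}
Suppose that $G$ is amenable in measure, and let $\lambda$ be its Haar
system. Let $\EE$ be the completion of the usual convolution algebra
$\mathscr{C}_{c}(G)$ in the norm $\sup_{u}\int|f|\,d\lambda^{u}$. By
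\cite[Proposition~2.9]{Ren15}, the elements of $\EE^{*}$ are the
measures $\varphi(\mu\circ\lambda)$, with $\mu\in\Prob(\go)$ and
$\varphi$ bounded and Borel. By \cite[Theorem~2.14]{Ren15}, it suffices
to find a positive $\Phi\in\EE^{**}$ of norm at most one such that
$\Phi(\mu\circ\lambda)=1$ for all $\mu\in\Prob(\go)$ and
$f*\Phi=(\lambda(f)\circ r)\Phi$ for all $f\in\mathscr{C}_{c}(G)$.

Fix a Borel function $f_{0}\ge0$ with $\lambda(f_{0})=1$. If $m$ is a
Borel system, then
$g(\gamma)=\int f_{0}(\eta^{-1}\gamma)\,dm^{r(\gamma)}(\eta)$ satisfies
$\lambda(g)=1$ and $D_{g\lambda}\le D_{m}$. Integration against $g$
defines $\Phi_{g}\in\EE^{**}$, which has all the required properties
except possibly the last. Moreover,
\[
\bigl|\bigl\langle f*\Phi_{g}-(\lambda(f)\circ r)\Phi_{g},
\varphi(\mu\circ\lambda)\bigr\rangle\bigr|
\le\|\varphi\|_{\infty}\int|f|\,D_{g\lambda}\,d(\mu\circ\lambda).
\]
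Applying the hypothesis to finite averages of probability measures, we
obtain a net $(g_{i})$ such that $\int D_{g_{i}\lambda}\,d\rho\to0$ for
every finite measure $\rho$ on $G$. Any weak-$*$ cluster point of
$(\Phi_{g_{i}})$ is the desired $\Phi$. The converse was noted above.
\end{proof}

We need two further lemmas. The first plays the role that Borel
equivalence and \cite[Lemma~3.3]{RW} play in that paper.

\begin{lemma}\label{lem-glue}
Let $G$ be a Borel groupoid. Suppose that $\go$ is the union of Borel
sets $Z_{1},Z_{2},\dots$ with $\Delta_{G}(G|_{Z_{j}})=0$ for all $j$.
Then $G$ is amenable.
\end{lemma}

\begin{proof}
The saturations $[Z_{j}]=r(s^{-1}(Z_{j}))$ are analytic. Hence the sets
$B_{j}=[Z_{j}]\setminus\bigcup_{i<j}[Z_{i}]$ form a measurable partition
of $\go$ into invariant sets. Choose a measurable map $\tau:\go\to G$
with $\tau(u)\in G^{u}$ and $s(\tau(u))\in Z_{j}$ for $u\in B_{j}$. Then
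$\pi(\gamma)=\tau(r(\gamma))^{-1}\gamma\,\tau(s(\gamma))$ maps
$G|_{B_{j}}$ into $G|_{Z_{j}}$. Given $\rho\in\Prob(G)$ and
$\epsilon>0$, we can therefore find systems $m_{j}$ with
\[
\int_{G|_{B_{j}}}D_{m_{j}}\circ\pi\,d\rho<2^{-j}\epsilon.
\]
Put $m^{u}=\tau(u)m_{j}^{s(\tau(u))}$ for $u\in B_{j}$. By \eqref{eq-D},
$D_{m}=D_{m_{j}}\circ\pi$ on $G|_{B_{j}}$. Thus
$\int D_{m}\,d\rho<\epsilon$.
\end{proof}

\begin{lemma}\label{lem-small}
If $H$ is a locally compact groupoid and $\epsilon>0$, then there is an
open set $U\supset\ho$ with $\Delta_{H}(U)\le\epsilon$.
\end{lemma}

\begin{proof}
Let $\beta$ be the Haar system. Choose Hausdorff open sets $O_{j}$,
nonnegative functions $f_{j}\in C_{c}(O_{j})$, and a locally finite
partition of unity $(\psi_{j})$ on $\ho$ such that $\beta(f_{j})>0$ on
$\supp\psi_{j}$. Put
$g_{j}=f_{j}\cdot\bigl((\psi_{j}/\beta(f_{j}))\circ r\bigr)$. Then
$\theta^{x}=\sum_{j}g_{j}\beta^{x}$ is a system on $H$, and
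\[
D_{\theta}(h)\le\sum_{j}\int|g_{j}(h^{-1}k)-g_{j}(k)|\,d\beta^{r(h)}(k).
\]
Fix a unit $x$. Only finitely many terms contribute for $h$ near $x$.
For each of them, the compactness of $\supp g_{j}$ provides a compact
Hausdorff neighborhood $K$ of $x$ in $H$ with
$K\cdot\supp g_{j}\subset O_{j}$. For $h\in K$, the integrand vanishes
unless $k\in O_{j}$, and it is continuous with compact support on the
Hausdorff space $\set{(h,k)\in K\times O_{j}:r(h)=r(k)}$. So the
integral is continuous on $K$, and it vanishes at $x$. Therefore
$D_{\theta}(h)\to0$ as $h\to x$, and we can take $U$ to be the interior
of $\{D_{\theta}<\epsilon\}$.
\end{proof}

\section{A Zero-Two Law}
\label{sec-law}

\begin{thm}\label{thm-02}
If $L$ is a Borel subgroupoid of a Borel groupoid $G$, then
$\Delta_{G}(L)$ is either $0$ or $2$.
\end{thm}

The first step turns a bound on averages into a bound which holds
outside a small set.

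\begin{lemma}\label{lem-HB}
Let $S\subset G$ be Borel and $t=\Delta_{G}(S)$. For every
$\rho\in\Prob(S)$ and $\epsilon>0$, there is a Borel system $m$ with
$\int(D_{m}-t)_{+}\,d\rho<\epsilon$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the convex set of real functions in $L^{1}(\rho)$
which dominate $D_{m}$ for some Borel system $m$. It suffices to show
that the constant $t$ lies in the closure of $\mathcal{C}$. If it does
not, the Hahn--Banach theorem gives $w\in L^{\infty}(\rho)$ with
$\inf_{F\in\mathcal{C}}\int Fw\,d\rho>t\int w\,d\rho$. Since
$\mathcal{C}$ is stable under adding nonnegative functions, $w\ge0$, and
clearly $w\ne0$. Normalizing $w\rho$, we get $\Delta_{G}(S)>t$, a
contradiction.
\end{proof}

Since $G$ need not have a Haar system, we work with the classical
Hilbert space of half-densities. For a Borel space $X$, let $\HH(X)$ be
the union of the real spaces $L^{2}(X,\nu)$ over all finite positive
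measures $\nu$. Here, for $\nu\ll\nu'$, we embed $L^{2}(\nu)$ in
$L^{2}(\nu')$ by $f\mapsto f\sqrt{d\nu/d\nu'}$. Any sequence lies in a
single $L^{2}(\nu)$, so $\HH(X)$ is complete. Write $\sqrt{\nu}$ for the
vector $1\in L^{2}(\nu)$. Every vector is a difference of two such
square roots, and a vector is itself a square root exactly when its
inner product with every square root is nonnegative. For a Borel set
$E$, multiplication by $1_{E}$ is an orthogonal projection, and
$\langle1_{E}\sqrt{\nu},\sqrt{\nu}\rangle=\nu(E)$.

If $(\mathcal{P}_{k})$ is a refining sequence of finite partitions
generating the Borel sets, then martingale convergence gives
\[
\langle\sqrt{\nu},\sqrt{\nu'}\rangle
=\lim_{k}\sum_{E\in\mathcal{P}_{k}}\sqrt{\nu(E)\nu'(E)}.
\]
So this inner product is a Borel function of $(\nu,\nu')$. For
probability measures, the inequality $\min(a,b)\le\sqrt{ab}$ and the
Cauchy--Schwarz inequality yield
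\begin{equation}\label{eq-hell}
1-\tfrac12\|\nu-\nu'\|_{1}\le\langle\sqrt{\nu},\sqrt{\nu'}\rangle
\quad\text{and}\quad
\|\nu-\nu'\|_{1}\le2\|\sqrt{\nu}-\sqrt{\nu'}\|.
\end{equation}
Finally, each $\gamma\in G$ acts as a unitary from $\HH(G^{s(\gamma)})$
to $\HH(G^{r(\gamma)})$, with $\gamma\sqrt{\nu}=\sqrt{\gamma\nu}$.

\begin{proof}[Proof of Theorem~\ref{thm-02}]
Suppose that $t=\Delta_{G}(L)<2$, and put $\alpha=(2-t)/4$. Fix
$\rho\in\Prob(L)$, and let $\check\rho$ be its image under inversion.
Define
\[
\mu=\tfrac12(r_{*}\rho+s_{*}\rho)\quad\text{and}\quad
\rho_{1}=\tfrac12\mu+\tfrac14(\rho+\check\rho).
\]
Then $\rho_{1}\in\Prob(L)$ is invariant under inversion, and
$r_{*}\rho_{1}=s_{*}\rho_{1}=\mu$. Disintegrate
$\rho_{1}=\int\rho_{1}^{u}\,d\mu(u)$, where $(\rho_{1}^{u})$ is a Borel
system, and set
\[
\rho_{0}^{u}=\delta_{u},\qquad
\rho_{n+1}^{u}=\int\gamma\rho_{n}^{s(\gamma)}\,d\rho_{1}^{u}(\gamma),
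\qquad\rho_{n}=\int\rho_{n}^{u}\,d\mu(u).
\]
Thus $\rho_{n}$ is the law of the product of $n$ steps of a stationary
reversible random walk. It is carried by $L$, and both of its marginals
equal $\mu$. Since each step is a unit with probability at least $1/2$,
we have $\rho\le4\rho_{2}$. Reversibility and the Markov property have
the following consequence. If $\gamma$ has law $\rho_{j}$ and if, given
$\gamma$, we choose $\eta$ and $\eta'$ independently with laws
$\rho_{n}^{r(\gamma)}$ and $\rho_{n}^{s(\gamma)}$, then
\begin{equation}\label{eq-walk}
\eta^{-1}\gamma\eta'\ \text{has law}\ \rho_{2n+j}.
\end{equation}

Let $k\ge1$. Applying Lemma~\ref{lem-HB} to the average of
$\rho_{0},\dots,\rho_{k-1}$, we find a Borel system $m$ with
\begin{equation}\label{eq-choice}
\int(D_{m}-t)_{+}\,d\rho_{n}<\frac{2\alpha}{k}\quad\text{for all $n<k$.}
\end{equation}
Put $\xi^{u}=\sqrt{m^{u}}$,
$\varphi(\gamma)=\langle\xi^{r(\gamma)},\gamma\xi^{s(\gamma)}\rangle$
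and $a_{n}=\int\varphi\,d\rho_{n}$. As all $a_{n}$ lie in $[0,1]$, a
telescoping sum shows that $a_{2n}-a_{2n+2}\le1/k$ for some $n<k$. Fix
such an $n$, and define $\zeta^{u}\in\HH(G^{u})$ by
\[
\langle\zeta^{u},v\rangle
=\int\langle\eta\xi^{s(\eta)},v\rangle\,d\rho_{n}^{u}(\eta)
\quad\text{for $v\in\HH(G^{u})$.}
\]
This is nonnegative when $v$ is a square root, so
$\zeta^{u}=\sqrt{\omega^{u}}$ for a finite measure $\omega^{u}$ on
$G^{u}$. The formula
\[
\omega^{u}(E)=\iint
\langle1_{E}\,\eta\xi^{s(\eta)},\eta'\xi^{s(\eta')}\rangle
\,d\rho_{n}^{u}(\eta)\,d\rho_{n}^{u}(\eta')
\]
shows that $u\mapsto\omega^{u}$ is Borel.

We first check that $\zeta$ is almost invariant. We have
\[
\langle\zeta^{r(\gamma)},\gamma\zeta^{s(\gamma)}\rangle
=\iint\varphi(\eta^{-1}\gamma\eta')
\,d\rho_{n}^{r(\gamma)}(\eta)\,d\rho_{n}^{s(\gamma)}(\eta').
\]
By \eqref{eq-walk}, the integral of this function against $\rho_{j}$ is
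$a_{2n+j}$. Taking $j=0$ and $j=2$ gives
\begin{equation}\label{eq-energy}
\int\|\gamma\zeta^{s(\gamma)}-\zeta^{r(\gamma)}\|^{2}\,d\rho_{2}(\gamma)
=2(a_{2n}-a_{2n+2})\le\frac2k.
\end{equation}

Next we bound $\zeta$ from below. By \eqref{eq-hell},
\[
\|\zeta^{u}\|\ge\langle\zeta^{u},\xi^{u}\rangle
=\int\varphi\,d\rho_{n}^{u}
\ge2\alpha-\frac12\int(D_{m}-t)_{+}\,d\rho_{n}^{u}.
\]
Hence \eqref{eq-choice} implies that $B=\set{u:\|\zeta^{u}\|<\alpha}$
satisfies $\mu(B)\le1/k$.

Define a system by $\tilde m^{u}=\omega^{u}/\|\omega^{u}\|_{1}$ for
$u\notin B$ and $\tilde m^{u}=\delta_{u}$ for $u\in B$. If neither
$r(\gamma)$ nor $s(\gamma)$ lies in $B$, then \eqref{eq-hell} gives
$D_{\tilde m}(\gamma)\le
4\alpha^{-1}\|\gamma\zeta^{s(\gamma)}-\zeta^{r(\gamma)}\|$. Together
with \eqref{eq-energy}, this yields
\[
\int D_{\tilde m}\,d\rho\le4\int D_{\tilde m}\,d\rho_{2}
\le4\Bigl(\frac4k+\frac4\alpha\sqrt{\frac2k}\Bigr).
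\]
Since $k$ and $\rho$ were arbitrary, $\Delta_{G}(L)=0$.
\end{proof}

\section{Cocycles}
\label{sec-cocycles}

Throughout this section, $G$ is a Borel groupoid, $H$ is a locally
compact groupoid with Haar system $\beta$, and $c:G\to H$ is a Borel
homomorphism with kernel $N=c^{-1}(\ho)$. The groupoid $G$ acts on the
right of
\[
Z=\set{(h,u)\in H\times\go:s(h)=c(u)}
\quad\text{by}\quad(h,r(\gamma))\cdot\gamma=(hc(\gamma),s(\gamma)).
\]
The \emph{skew product} $G(c)$ is the transformation groupoid of this
action. Its elements are the pairs $(z,\gamma)$ with $z=(h,r(\gamma))$,
and such a pair has range $z$ and source $z\cdot\gamma$. When $H$ is a
group, this is the skew product of \cite{Ren80,RW}. If $G$ is locally
compact, $H$ is Hausdorff and $c$ is continuous, then $G(c)$ is locally
compact, and its amenability is topological amenability by
Proposition~\ref{prop-top}.

We identify the fibre of $G(c)$ over $z=(h,u)$ with $G^{u}$. Thus a
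system $M$ on $G(c)$ consists of measures $M^{z}\in\Prob(G^{u})$, and
$D_{M}(z,\gamma)=\|\gamma M^{z\cdot\gamma}-M^{z}\|_{1}$. We also put
\[
A_{z}=h\,c(G^{u})\subset H^{r(h)}.
\]
The set $A=\set{(z,a):a\in A_{z}}$ is analytic, and
$A_{z\cdot\gamma}=A_{z}$.

\begin{definition}
A \emph{selector} for $c$ is a measurable map $p:Z\to\Prob(H)$ such that
$p^{z}(A_{z})=1$ for all $z$. We say that $c$ has \emph{amenable range}
if
\[
\inf_{p}\int\|p^{z\cdot\gamma}-p^{z}\|_{1}\,d\rho(z,\gamma)=0
\quad\text{for every $\rho\in\Prob(G(c))$,}
\]
where $p$ runs over the selectors.
\end{definition}

\begin{thm}\label{thm-main}
Let $c:G\to H$ be a Borel homomorphism from a Borel groupoid to a
locally compact groupoid. The following are equivalent.
\begin{enumerate}
\item The skew product $G(c)$ is amenable.
\item $\Delta_{G}(c^{-1}(S))\le\Delta_{H}(S)$ for every Borel set
$S\subset H$.
\item $\Delta_{G}(c^{-1}(U))<2$ for some open set $U\supset\ho$.
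\item The kernel of $c$ is amenable and $c$ has amenable range.
\end{enumerate}
In particular, the infimum of $\Delta_{G}(c^{-1}(U))$ over all open
$U\supset\ho$ is $0$ or $2$, according as $G(c)$ is amenable or not. If
$H$ is amenable, then the four conditions are equivalent to the
amenability of $G$.
\end{thm}

The second half of condition (d) can often be verified one fibre at a
time.

\begin{thm}\label{thm-range}
Let $c$ be as in Theorem~\ref{thm-main}. Suppose that for each $u\in\go$
at least one of the following holds:
\begin{enumerate}
\item[\textnormal{(i)}] some point of $c(G^{u})$ has a compact
neighborhood in the subspace $c(G^{u})$;
\item[\textnormal{(ii)}] $\beta^{c(u)}(c(G^{u}))>0$.
\end{enumerate}
Then $c$ has amenable range. Consequently, $G(c)$ is amenable if and
only if the kernel of $c$ is. If $H$ is amenable, then $G$ is amenable
if and only if the kernel of $c$ is.
\end{thm}

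For the proofs, we fix a measurable section $\sigma$ of the map
$\gamma\mapsto(r(\gamma),c(\gamma))$. Thus $\sigma(u,k)\in G^{u}$ and
$c(\sigma(u,k))=k$ whenever $k\in c(G^{u})$.

\begin{lemma}\label{lem-kernel}
The kernel $N$ is amenable if and only if $\Delta_{G}(N)=0$.
\end{lemma}

\begin{proof}
Every system on $N$ is a system on $G$, which gives one implication. For
the other, put $\pi(\eta)=\eta\,\sigma(s(\eta),c(\eta)^{-1})$. This map
is measurable, sends $G^{u}$ into $N^{u}$, and satisfies
$\pi(\gamma\eta)=\gamma\pi(\eta)$ for $\gamma\in N$. So if $m$ is a
system on $G$, then $\pi_{*}m$ is a system on $N$ with
$D_{\pi_{*}m}\le D_{m}$ on $N$.
\end{proof}

\begin{prop}\label{prop-down}
If $G(c)$ is amenable, then $\Delta_{G}(c^{-1}(S))\le\Delta_{H}(S)$ for
every Borel set $S\subset H$.
\end{prop}

\begin{proof}
Let $\rho\in\Prob(c^{-1}(S))$ and $\epsilon>0$. Choose a Borel system
$\theta$ on $H$ with
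$\int D_{\theta}\circ c\,d\rho<\Delta_{H}(S)+\epsilon$. Since $G(c)$ is
amenable, it has a Borel system $M$ such that
\[
\iint D_{M}\bigl((k^{-1},r(\gamma)),\gamma\bigr)
\,d\theta^{c(r(\gamma))}(k)\,d\rho(\gamma)<\epsilon.
\]
Define a system on $G$ by $m^{u}=\int M^{(k^{-1},u)}\,d\theta^{c(u)}(k)$.
If $r(\gamma)=u$ and $s(\gamma)=v$, then translating the variable by
$c(\gamma)$ gives
\[
\gamma m^{v}=\int\gamma M^{(k^{-1},u)\cdot\gamma}
\,d\bigl(c(\gamma)\theta^{c(v)}\bigr)(k).
\]
It follows that
\[
D_{m}(\gamma)\le D_{\theta}(c(\gamma))
+\int D_{M}\bigl((k^{-1},u),\gamma\bigr)\,d\theta^{c(u)}(k).
\]
Therefore $\int D_{m}\,d\rho<\Delta_{H}(S)+2\epsilon$.
\end{proof}

\begin{prop}\label{prop-up}
If $N$ is amenable and $c$ has amenable range, then $G(c)$ is amenable.
\end{prop}

\begin{proof}
Let $\rho\in\Prob(G(c))$ and $\epsilon>0$. Choose a selector $p$ with
$\int\|p^{z\cdot\gamma}-p^{z}\|_{1}\,d\rho<\epsilon$. For $z=(h,u)$ and
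$a\in A_{z}$, put $\tau(z,a)=\sigma(u,h^{-1}a)$. If
$(z,\gamma)\in G(c)$, then the element
\[
\kappa(z,\gamma,a)=\tau(z,a)^{-1}\,\gamma\,\tau(z\cdot\gamma,a)
\]
lies in $N$, because its image under $c$ is
$(a^{-1}h)\,c(\gamma)\,(hc(\gamma))^{-1}a=s(a)$. Since
$\Delta_{G}(N)=0$, there is a system $m$ on $G$ with
\[
\iint D_{m}(\kappa(z,\gamma,a))\,dp^{z}(a)\,d\rho(z,\gamma)<\epsilon.
\]
Define a system on $G(c)$ by
\[
M^{z}=\int\tau(z,a)\,m^{s(\tau(z,a))}\,dp^{z}(a).
\]
In the integral giving $\gamma M^{z\cdot\gamma}$, we replace
$p^{z\cdot\gamma}$ by $p^{z}$, which is carried by the same set $A_{z}$.
Then \eqref{eq-D} shows that
\[
D_{M}(z,\gamma)\le\|p^{z\cdot\gamma}-p^{z}\|_{1}
+\int D_{m}(\kappa(z,\gamma,a))\,dp^{z}(a).
\]
Hence $\int D_{M}\,d\rho<2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Proposition~\ref{prop-down} shows that (a) implies (b). By
Lemma~\ref{lem-small}, (b) implies that
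$\inf_{U}\Delta_{G}(c^{-1}(U))=0$, and hence (c).

Assume (c). By continuity and second countability, $H$ is covered by
countably many open sets $V_{j}$ with $V_{j}^{-1}V_{j}\subset U$. Let
$Z_{j}=\set{(h,u)\in Z:h\in V_{j}}$. If $((h,u),\gamma)$ belongs to
$G(c)|_{Z_{j}}$, then $c(\gamma)=h^{-1}(hc(\gamma))\in U$. A system $m$
on $G$ gives a system $M^{(h,u)}=m^{u}$ on $G(c)$ with
$D_{M}(z,\gamma)=D_{m}(\gamma)$. Therefore
\[
\Delta_{G(c)}\bigl(G(c)|_{Z_{j}}\bigr)\le\Delta_{G}(c^{-1}(U))<2.
\]
Although $c^{-1}(U)$ need not be a subgroupoid, $G(c)|_{Z_{j}}$ is one.
So its defect is zero by Theorem~\ref{thm-02}, and Lemma~\ref{lem-glue}
gives (a).

Proposition~\ref{prop-up} shows that (d) implies (a). Conversely, assume
(a). Taking $S=\ho$ in (b) gives $\Delta_{G}(N)=0$, so $N$ is amenable
by Lemma~\ref{lem-kernel}. Given a system $M$ on $G(c)$ and $z=(h,u)$,
let $p^{z}$ be the image of $M^{z}$ under $\eta\mapsto hc(\eta)$. Then
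$p$ is a selector, and $p^{z\cdot\gamma}$ is the image of
$\gamma M^{z\cdot\gamma}$ under the same map. Thus
$\|p^{z\cdot\gamma}-p^{z}\|_{1}\le D_{M}(z,\gamma)$, and $c$ has
amenable range.

Finally, the amenability of $G$ implies (c). If $H$ is amenable, then
(b) with $S=H$ implies that $G$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-range}]
We construct a selector with $p^{z\cdot\gamma}=p^{z}$ for all
$(z,\gamma)$. It is enough to do this on each member of a countable
cover of $Z$ by invariant measurable sets, since such a cover can be
made disjoint.

Choose a Borel system $\theta$ on $H$ with $\theta^{x}$ equivalent to
$\beta^{x}$ for all $x$. Let $Z_{0}$ be the set of $z=(h,u)$ with
$\theta^{r(h)}(A_{z})>0$. It is measurable and invariant. By the left
invariance of $\beta$, it contains $(h,u)$ whenever $u$ satisfies (ii).
On $Z_{0}$, we let $p^{z}$ be the normalized restriction of
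$\theta^{r(h)}$ to $A_{z}$.

Next, choose compact metrizable sets $K_{1},K_{2},\dots$ in $H$ such
that every open set is a union of some of them. Let $F_{i}(z)$ be the
closure of $A_{z}\cap K_{i}$ in $K_{i}$. If $O$ is open in $K_{i}$, then
\[
\set{z:F_{i}(z)\cap O\ne\emptyset}=\set{z:A_{z}\cap O\ne\emptyset}
\]
is analytic. So $F_{i}$ is a measurable map into the Effros Borel space
of closed subsets of $K_{i}$. By the selection theorem of Kuratowski and
Ryll-Nardzewski \cite[Theorem~12.13]{Kec}, there is a Borel map $d_{i}$
which picks a point from each nonempty closed subset of $K_{i}$. Put
\[
Z_{i}=\set{z\in Z:F_{i}(z)\ne\emptyset\text{ and }
d_{i}(F_{i}(z))\in A_{z}}.
\]
This set is measurable because $A$ is analytic. It is invariant because
$F_{i}(z)$ depends only on $A_{z}$. On $Z_{i}$, we let $p^{z}$ be the
point mass at $d_{i}(F_{i}(z))$.

It remains to see that $z=(h,u)$ lies in some $Z_{i}$ when $u$ satisfies
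(i). Left translation by $h$ is a homeomorphism of $c(G^{u})$ onto
$A_{z}$. So there are an open set $O\subset H$ and a compact set $C$
with $\emptyset\ne O\cap A_{z}\subset C\subset A_{z}$. As $C$ lies in
the closed Hausdorff subspace $H^{r(h)}$, it is closed in $H$. Choose
$K_{i}\subset O$ which meets $A_{z}$. Then $A_{z}\cap K_{i}=C\cap K_{i}$
is nonempty and closed in $K_{i}$, and so $z\in Z_{i}$.

The remaining assertions follow from Theorem~\ref{thm-main}.
\end{proof}

\begin{remark}
Let $(X_{j})$ be a sequence of Borel subsets of $\go$. The same proof,
applied to the invariant families $h\,c(G^{u}\cap s^{-1}(X_{j}))$, shows
that in (i) we may replace $c(G^{u})$ by $c(G^{u}\cap s^{-1}(X_{j}))$,
with $j$ depending on $u$. This covers the locally proper homomorphisms
of Hausdorff groupoids in \cite[\S4]{AD}, for which these sets are
closed when $X_{j}$ is compact. Strongly surjective homomorphisms
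satisfy both (i) and (ii).
\end{remark}

\begin{remark}
Neither a topology nor a Haar system on $G$ has been used. In that
generality, our conclusion is amenability in measure, and we do not
claim Borel amenability. For locally compact $G$ there is no difference,
by Proposition~\ref{prop-top}.
\end{remark}

We now specialize to the setting of \cite{RW}.

\begin{cor}\label{cor-RW}
Let $c:G\to Q$ be a continuous cocycle from a locally compact groupoid
to a locally compact group. Suppose that $c^{-1}(e)$ is amenable and
that each $c(G^{u})$ is nonmeagre in itself or has positive Haar
measure. Then $G(c)$ is topologically amenable. If $Q$ is amenable, then
$G$ is topologically amenable.
\end{cor}

\begin{proof}
The set $c(G^{u})$ is a countable union of compact sets. If it is
nonmeagre in itself, then one of them has nonempty relative interior,
which is condition (i). Apply Theorem~\ref{thm-range} and
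Proposition~\ref{prop-top}.
\end{proof}

In \cite[Theorem~4.2]{RW}, it is assumed that countably many translates
of the set $Y=\set{(s(\gamma),c(\gamma)):\gamma\in G}$ cover
$\go\times Q$. The fibre of $Y$ over $u$ is $c(G^{u})^{-1}$. So in that
case each $c(G^{u})$ has nonempty interior in $Q$, and both of our
alternatives hold.

\begin{cor}\label{cor-countable}
Suppose that every fibre of $H$ is countable, as is the case when $H$ is
\'etale. If $c:G\to H$ is any Borel homomorphism with amenable kernel,
then $G(c)$ is amenable. If $H$ is amenable, then so is $G$.
\end{cor}

\begin{proof}
The closure of $c(G^{u})$ in $H^{c(u)}$ is countable, locally compact
and Hausdorff. By Baire's theorem it has an isolated point, and this
point belongs to $c(G^{u})$. Thus (i) holds.
\end{proof}

\section{Sharpness of the Hypotheses}
\label{sec-sharp}

The following construction rests on the classical fact that the additive
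group and the adjoint group of a radical ring both act simply
transitively on the ring by affine maps.

\begin{thm}\label{thm-twins}
Let $H$ be a locally compact groupoid with an uncountable fibre; for
example, let $H$ be a nondiscrete group. There are principal \'etale
Hausdorff groupoids $G_{1}$ and $G_{2}$, with the same Cantor set $X$ as
unit space, and continuous homomorphisms $c_{i}:G_{i}\to H$ with the
following properties.
\begin{enumerate}
\item Both kernels are equal to $X$.
\item For each $w\in X$, we have $c_{1}(G_{1}^{w})=c_{2}(G_{2}^{w})$,
and this set is homeomorphic to the rationals.
\item The groupoids $G_{1}$ and $G_{1}(c_{1})$ are amenable, while
$G_{2}$ and $G_{2}(c_{2})$ are not.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Z_{2}$ be the ring of $2$-adic integers, and let
$\Z_{(2)}\subset\Z_{2}$ be the ring of rationals with odd denominator.
Put
\[
J=2M_{2}(\Z_{(2)}),\qquad\Gamma=1+J,\qquad C=1+2M_{2}(\Z_{2}).
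\]
Under multiplication, $C$ is a compact group homeomorphic to the Cantor
set, and $\Gamma$ is a countable subgroup. The group $\Gamma$ is not
amenable, since it contains the free group generated by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. We let the
discrete groups $(J,+)$ and $\Gamma$ act on the right of $X=C\times C$
by
\[
(a,b)\cdot t=(a,b+at)\quad\text{and}\quad(a,b)\cdot g=(ag,b+a(g-1)).
\]
The second formula defines an action because
$a(g-1)+ag(g'-1)=a(gg'-1)$. Both actions are continuous and free. Let
$G_{1}=X\rtimes J$ and $G_{2}=X\rtimes\Gamma$.

An uncountable fibre $H^{x}$ is a Polish space, so there is a
topological embedding $\iota:C\to H^{x}$. Put $f(a,b)=\iota(b)$, and
define $c_{i}(\gamma)=f(r(\gamma))^{-1}f(s(\gamma))$ for
$\gamma\in G_{i}$. These are continuous homomorphisms, and
\[
c_{1}\bigl((a,b),t\bigr)=\iota(b)^{-1}\iota(b+at)
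=c_{2}\bigl((a,b),1+t\bigr)\quad\text{for $t\in J$.}
\]
This element is a unit only if $t=0$, which proves (a). The same formula
shows that the two sets in (b) coincide and are homeomorphic to $J$ with
its $2$-adic topology. That space is countable and metrizable and has no
isolated points. By Sierpi\'nski's theorem \cite[7.12]{Kec}, it is
homeomorphic to the rationals.

Since $J$ is abelian, $G_{1}$ is amenable, and hence so is
$G_{1}(c_{1})$. On the other hand, Haar measure on the diagonal of
$C\times C$ is a $\Gamma$-invariant probability measure $\mu$ on $X$. A
system $m$ on $G_{2}$ consists of measures $m^{w}\in\Prob(\Gamma)$, and
their average $\nu=\int m^{w}\,d\mu(w)$ satisfies
\[
\|g\nu-\nu\|_{1}\le\int\|gm^{w\cdot g}-m^{w}\|_{1}\,d\mu(w)
=\int D_{m}(w,g)\,d\mu(w).
\]
If $G_{2}$ were amenable, the right-hand side could be made small for
all $g$ in any given finite set, and $\Gamma$ would satisfy Reiter's
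condition. So $G_{2}$ is not amenable.

Lastly, the map $z(w)=(f(w),w)$ satisfies
$z(r(\gamma))\cdot\gamma=z(s(\gamma))$. Hence a system $M$ on
$G_{2}(c_{2})$ gives a system $m^{w}=M^{z(w)}$ on $G_{2}$ with
$D_{m}(\gamma)=D_{M}(z(r(\gamma)),\gamma)$. It follows that
$G_{2}(c_{2})$ is not amenable either.
\end{proof}

When $H$ is a group, $c_{1}$ and $c_{2}$ have the same kernel and give
the same set $Y$. Therefore no condition on these two objects can
characterize the amenability of $G$ or of $G(c)$. Combining the theorem
with Corollary~\ref{cor-countable} also tells us for which targets the
hypothesis on the range can be dropped.

\begin{cor}
For a locally compact groupoid $H$, the following are equivalent.
\begin{enumerate}
\item Every fibre of $H$ is countable.
\item The skew product of every Borel homomorphism into $H$ with
amenable kernel is amenable.
\item The skew product of every continuous homomorphism with trivial
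kernel from an \'etale groupoid into $H$ is amenable.
\end{enumerate}
For a group, these conditions hold exactly when it is discrete.
\end{cor}

Our last corollary makes precise the sense in which the topological
hypothesis of Corollary~\ref{cor-RW} is optimal.

\begin{cor}
Let $Q$ be a nondiscrete amenable locally compact group, and let
$\mathcal{T}$ be a class of spaces which is closed under homeomorphism.
The following are equivalent.
\begin{enumerate}
\item An \'etale groupoid $G$ is amenable whenever it has a continuous
cocycle $c:G\to Q$ with amenable kernel such that
$c(G^{u})\in\mathcal{T}$ for all $u$.
\item The space of rationals does not belong to $\mathcal{T}$.
\item Every nonempty countable metrizable space in $\mathcal{T}$ is
nonmeagre in itself.
\end{enumerate}
If $\mathcal{T}$ is also closed under passing to nonempty closed
subspaces, then these conditions imply \textnormal{(a)} for all locally
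compact groupoids.
\end{cor}

\begin{proof}
Theorem~\ref{thm-twins} shows that (a) implies (b). By Sierpi\'nski's
theorem, (b) implies that each space in (c) has an isolated point, which
gives (c). The fibres of an \'etale groupoid are countable, so (c)
implies (a) by Corollary~\ref{cor-RW}. In the last situation, $c(G^{u})$
is a $\sigma$-compact subset of $Q$ which contains no relatively closed
copy of the rationals. By Hurewicz's theorem \cite[\S21.F]{Kec}, such a
set is Polish and hence nonmeagre in itself. So Corollary~\ref{cor-RW}
applies again.
\end{proof}

\section{Application to Semigroup Actions and Higher Rank Graphs}
\label{sec-semigroups}

Discontinuous homomorphisms into groupoids arise naturally for the
actions studied in \cite[\S5]{RW}. Let $P$ be a subsemigroup of a
countable group $Q$ with $e\in P$. For $a,b\in Q$, write $a\le b$ if
$a^{-1}b\in P$.

Let $X$ be a second countable locally compact Hausdorff space. A
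\emph{directed locally compact action} $(X,P,T)$ is a family of local
homeomorphisms $T_{m}:x\mapsto x\cdot m$, defined on open sets
$U(m)\subset X$ for $m\in P$, with the following properties. The map
$T_{e}$ is the identity of $X$, and $T_{mn}=T_{n}\circ T_{m}$ as partial
maps. Whenever $U(m)\cap U(n)$ is nonempty, it equals $U(k)$ for some
$k\ge m,n$. By \cite[Proposition~5.12]{RW},
\[
G(X,P,T)=\set{(x,mn^{-1},y):x\in U(m),\ y\in U(n),\ x\cdot m=y\cdot n}
\]
is an \'etale locally compact Hausdorff groupoid. It is shown in
\cite[Theorem~5.13]{RW} to be amenable when $Q$ is.

Let $Q$ act on the right of its power set by $B\cdot q=q^{-1}B$, and
form the \'etale groupoid $H=\{0,1\}^{Q}\rtimes Q$. Call $B\subset Q$
\emph{hereditary} if $a\le b\in B$ implies $a\in B$, and \emph{directed}
if any two elements of $B$ have an upper bound in $B$. Let $\Omega$ be
the Borel set of all hereditary directed subsets of $Q$ which contain
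$e$, and put
\[
W(P)=H|_{\Omega}=\set{(B,q):B\in\Omega\text{ and }q\in B}.
\]
If $Q$ is amenable, then so is $W(P)$, by Corollary~\ref{cor-countable}
applied to $(B,q)\mapsto q$. Recall that $P$ is \emph{quasi-lattice
ordered} if $P\cap P^{-1}=\{e\}$ and any two elements of $P$ with a
common upper bound have a least one.

\begin{thm}\label{thm-semigroup}
If $W(P)$ is amenable, then $G(X,P,T)$ is topologically amenable for
every directed locally compact action of $P$. The converse holds when
$P$ is quasi-lattice ordered.
\end{thm}

\begin{proof}
Write $G=G(X,P,T)$. For $x\in X$, let
\[
B(x)=\set{a\in Q:a\le m\text{ for some $m\in P$ with $x\in U(m)$}}.
\]
This defines a Borel map $X\to\Omega$. If $x\in U(m)$, then the elements
$mn$ with $n\in P$ and $x\in U(mn)$ are cofinal in $B(x)$. Hence
$B(x\cdot m)=m^{-1}B(x)$. It follows that $B(y)=q^{-1}B(x)$ for
$(x,q,y)\in G$. Thus $c(x,q,y)=(B(x),q)$ is a Borel homomorphism
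$G\to H$ with values in $W(P)$. Its kernel $N$ consists of the triples
$(x,e,y)$ in $G$.

The amenability of $N$ is established in the proof of
\cite[Theorem~5.13]{RW}; here is a short argument. Enumerate $Q$. For
$B\in\Omega$, let $p_{k}(B)$ be the first element of $B$ which dominates
$e$ and every member of $B$ among the first $k$ elements of $Q$. Then
$p=p_{k}(B(x))$ lies in $P$ and $x\in U(p)$, so we can put
$\gamma_{k}(x)=(x,p,x\cdot p)$. Let $(x,e,y)\in N$, say with
$x\cdot m=y\cdot m$. Then $m\in B(x)=B(y)$, so $p_{k}(B(x))\ge m$ for
large $k$. For such $k$ we have $(x,e,y)\gamma_{k}(y)=\gamma_{k}(x)$.
The systems $x\mapsto\delta_{\gamma_{k}(x)}$ therefore show that
$\Delta_{G}(N)=0$, and $N$ is amenable by Lemma~\ref{lem-kernel}.

Now $G(c)$ is amenable by Corollary~\ref{cor-countable}. If $W(P)$ is
amenable, then $\Delta_{H}(W(P))=0$, because a system on $W(P)$ extends
to $H$ by point masses. Theorem~\ref{thm-main}(b) then gives
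$\Delta_{G}(G)=0$, and Proposition~\ref{prop-top} applies.

For the converse, let $P$ be quasi-lattice ordered, and let $X$ be
Nica's compact space of nonempty hereditary directed subsets of the
ordered set $P$ \cite{Nic}. It carries the directed locally compact
action given by $U(m)=\set{D:m\in D}$ and
$D\cdot m=\set{n\in P:mn\in D}$. The associated groupoid $G$ is the
Wiener--Hopf groupoid \cite[\S6]{RW}. Here $D\mapsto B(D)=DP^{-1}$ is a
bijection of $X$ onto $\Omega$, with inverse $B\mapsto B\cap P$. In
particular, $c$ is injective.

Given $(B(D),q)\in W(P)$, write $q^{-1}B(D)=B(D')$, and choose
$m\in B(D)$ with $m\ge e,q$. Then $m\in D$, $n=q^{-1}m\in D'$, and
$B(D\cdot m)=m^{-1}B(D)=B(D'\cdot n)$. So $(D,q,D')\in G$. This shows
that $c$ is a Borel isomorphism of $G$ onto $W(P)$. Hence $W(P)$ is
amenable if $G$ is.
\end{proof}

For quasi-lattice ordered $P$, Renault and Williams show that the
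Toeplitz and Cuntz--Krieger groupoids of an $(r,d)$-proper topological
$P$-graph are the groupoids of directed locally compact actions of $P$
\cite[\S6]{RW}. They deduce amenability when $Q$ is amenable. We can now
give the exact condition. By the Wiener--Hopf algebra of $P$ we mean the
reduced $C^{*}$-algebra of its Wiener--Hopf groupoid.

\begin{cor}
For a quasi-lattice ordered subsemigroup $P$ of a countable group, the
following are equivalent.
\begin{enumerate}
\item The Wiener--Hopf algebra of $P$ is nuclear.
\item The Toeplitz and Cuntz--Krieger groupoids of every second
countable $(r,d)$-proper topological $P$-graph are amenable.
\end{enumerate}
\end{cor}

\begin{proof}
An \'etale Hausdorff groupoid is amenable exactly when its reduced
$C^{*}$-algebra is nuclear \cite[Theorem~3.3.7 and
Corollary~6.2.14]{ADR}. In view of the isomorphism in the preceding
proof, (a) is equivalent to the amenability of $W(P)$. So (a) implies
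(b) by Theorem~\ref{thm-semigroup}. Conversely, the Wiener--Hopf
groupoid is the Toeplitz groupoid of the $P$-graph $\Lambda=P$.
\end{proof}

Condition (a) holds for free semigroups and, more generally, for
right-angled Artin monoids (see \cite{HNSY}). The ambient groups of
these semigroups are not amenable unless they are abelian.

\end{document}
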